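\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bS}{\mathbf S}\newcommand{\bSig}{\bm\Sigma}
\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}\newcommand{\bC}{\mathbf C}
\newcommand{\bU}{\mathbf U}\newcommand{\bI}{\mathbf I}
\newcommand{\bZ}{\mathbf Z}\newcommand{\bN}{\mathbf N}
\newcommand{\bE}{\mathbf E}\newcommand{\bB}{\mathbf B}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}
\newcommand{\bw}{\mathbf w}\newcommand{\bg}{\mathbf g}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}
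\newcommand{\br}{\mathbf r}\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}
\newcommand{\cR}{\mathcal R}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}

\title{Testing for Independence of Large Dimensional Vectors\\
under Arbitrary Alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear spectral statistics of the sample canonical correlations of two
vectors of dimensions $p\le q$, computed from $n$ observations. Bodnar, Dette and
Parolya obtained a central limit theorem under the alternative for normal data,
proportional dimensions, analytic test functions, and population correlations that
stay away from one and have a limiting distribution. We remove each of these
restrictions. Our theorem holds for smooth test functions, for independent component
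models with uniformly integrable fourth powers, for every cross-covariance matrix, and
for all $1\le p\le q\le(1-\eps)n$. Its only growth condition is $pq+n\theta\to\infty$,
where $\theta$ is the sum of the squared population canonical correlations, and this
condition is necessary. The centering, the mean and the covariance are expressed
through one explicit rational function. For normal data we deduce the power of
Pillai's trace test uniformly over all covariance matrices.
\end{abstract}

\section{Introduction}

Whether two groups of variables are independent is a basic question in genetics,
finance and signal processing, where the groups may be nearly as large as the sample.
The classical invariant tests are linear spectral statistics of the sample canonical
correlations or, equivalently, of a Fisher matrix. Their null distribution in high
dimension is well understood (see \cite{Zh12,JBZ,YP,BHXZ}). Power calculations require
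the distribution under the alternative, about which much less is known.

The closest earlier result is Theorem~3 of Bodnar, Dette and Parolya \cite{BDP}. It is
a central limit theorem (CLT) for normal data and analytic test functions. Both
dimensions are proportional to the sample size, their sum is smaller than the sample
size, and the population canonical correlations stay away from one and have a limiting
distribution. The limit is described by three coupled equations. Later work found the
limiting spectral distribution for alternatives of arbitrary rank, for normal data in
\cite{BHHJZ} and for non-normal data in \cite{Zhang}. Individual canonical correlations
under alternatives of finite rank were studied in \cite{BHPZ,MY,Yang}, and likelihood
ratios for rank one in \cite{JO}. For non-normal data, CLTs under the alternative are
known in fixed dimension \cite{MW} and when one of the vectors is a scalar
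\cite{ZJBH,LH}. We are not aware of a CLT for general linear spectral statistics under
non-normal alternatives of growing rank.

In this paper we prove one CLT that covers fixed, slowly growing and proportional
dimensions, and imposes no condition on the cross-covariance matrix. For normal data we
delete observations one at a time, starting from an infinite sample. The canonical
correlations then form a Markov chain which starts at their population values and whose
transitions do not depend on the covariance matrix. We analyse this chain along the
characteristics of a first order equation that can be solved explicitly. The use of
characteristics is borrowed from work on Dyson Brownian motion (see \cite{HL}).
Non-normal data are treated by Lindeberg replacement; fourth cumulant corrections were
obtained by comparison with the Gaussian case in \cite{LP}. We also use martingale
decompositions as in \cite{BS}, a block linearization of the kind found in
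\cite{Yang,Zhang}, and approximation by an $n$-dependent normal law as in \cite{NY}.

Section~\ref{s2} introduces the model. Section~\ref{s3} contains the main theorem, its
application to power, and its limitations. All proofs are in the appendix
(Section~\ref{s4}).

\section{Testing for independence}\label{s2}

We observe i.i.d.\ vectors $(\bx_j^\top,\by_j^\top)^\top=\mathbf M\bw_j$,
$j=1,\dots,n$, with $\bx_j\in\mathbb R^p$ and $\by_j\in\mathbb R^q$. The deterministic
matrix $\mathbf M$ has any finite number of columns
$\mathbf m_k=(\ba_k^\top,\bb_k^\top)^\top$. Everything may depend on $n$. Let
$\bSig=\mathbf M\mathbf M^\top$ and $\bS=\sum_j\mathbf M\bw_j\bw_j^\top\mathbf M^\top$,
with blocks $\bSig_{il}$ and $\bS_{il}$. We make two assumptions.
\begin{itemize}
\item[(A1)] The coordinates $w_k$ of $\bw_1$ are independent with mean $0$ and variance
$1$, and the $w_k^4$ are uniformly integrable in $k$ and $n$. We put
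$\kappa_k=\E w_k^4-3$.
\item[(A2)] $\bSig_{11}$ and $\bSig_{22}$ are non-singular, and
$1\le p\le q\le(1-\eps)n$ for a fixed $\eps>0$.
\end{itemize}
Let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of
$\bS_{11}^{-1}\bS_{12}\bS_{22}^{-1}\bS_{21}$, set to zero if an inverse does not exist.
Let $\tau_1\ge\dots\ge\tau_p$ be the same eigenvalues for $\bSig$. All of them lie in
$[0,1]$. The hypothesis $\bSig_{12}=\mathbf O$ is tested by means of
\[
T(f)=\sum_{i=1}^pf(\lambda_i).
\]
The non-zero eigenvalues of the Fisher matrix of \cite{BDP} are a common multiple of
$\lambda_i/(1-\lambda_i)$, and those of the matrix $\mathbf R$ of \cite{BDP} are
$\tau_i/(1-\tau_i)$. We write
\[
\theta=\sum_{i=1}^p\tau_i,\qquad s_N^2=\frac{pq}{N^2}+\frac\theta N,\qquad
f_t(\lambda)=\log(1-t\lambda).
\]

For real $N\ge n$ and variables $t,\pi$ define
\begin{equation}\label{defs}
\begin{gathered}
a=N-p,\quad b=N-q,\quad\tilde\pi=\pi+q-p,\quad\Pi=\pi+\tilde\pi,\\
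A=a+t\pi,\quad B=b+t\tilde\pi,\quad h=a+\pi=b+\tilde\pi,\quad D=ab-t\pi\tilde\pi .
\end{gathered}
\end{equation}
These quantities satisfy
\begin{equation}\label{alg}
AB-th^2=(1-t)D,\qquad A+B-2th=(1-t)(a+b).
\end{equation}
Let $\varpi(u)=\sum_i(1-\tau_i)/(1-u\tau_i)$ and $\tilde\varpi=\varpi+q-p$. The
subscript $\circ$ means evaluation at $(t,\pi)=(u,\varpi(u))$. The central object is
the rational function
\begin{equation}\label{tN}
t_N(u)=\frac{u\,h_\circ^2}{A_\circ B_\circ}
=\frac{u\,(a+\varpi(u))^2}{(a+u\varpi(u))(b+u\tilde\varpi(u))}.
\end{equation}
It is bounded on a disc whose radius depends only on $\eps$, and
$t_N'(0)=(N-\theta)^2/(ab)\ge1$. Hence it has an analytic inverse on a disc around $0$
of the same kind. We fix $\delta=\delta(\eps)>0$ small compared with these radii. With
$t_i=t_N(u_i)$, put
\[
\cB_N(u)=\frac12\log\Big(\frac{u\,t_N'(u)}{t_N(u)}\,\frac{A_\circ B_\circ}{ab}\Big),
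\qquad
\cC_N(u_1,u_2)=2\log\frac{(u_1-u_2)\,t_1t_2}{(t_1-t_2)\,u_1u_2\,t_N'(0)} .
\]
Finally, let $\psi_{k,1}(u)$ and $\psi_{k,2}(u)$ be the first two derivatives at $x=0$
of $\sum_i\log(1-u\tau_i)$, where the $\tau_i$ are computed from
$\bSig+x\,\mathbf m_k\mathbf m_k^\top$.

\section{Distributional properties under arbitrary alternatives}\label{s3}

Let $d_{BL}$ denote the bounded Lipschitz distance between distributions.

\begin{theorem}\label{main}
There is an absolute integer $k_0$ such that the following holds under (A1) and (A2)
for all large $n$. The constant $C$ depends only on $\eps$ and on the modulus of
uniform integrability in (A1).
\begin{enumerate}
\item[(i)] There are a unique measure $\nu_n$ on $[0,1]$ of mass $p$, and unique
continuous linear and bilinear forms $\mu_n$ and $\sigma_n$ on $C^{k_0}[0,1]$ that
vanish on constants, such that for $t,t_1,t_2\in(0,\delta)$, $u=t_n^{-1}(t)$,
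$u_i=t_n^{-1}(t_i)$ and $N=n$,
\begin{align}
\int\frac{1-\lambda}{1-t\lambda}\,d\nu_n(\lambda)&=\frac{\varpi(u)B_\circ}{h_\circ},
\label{center}\\
\mu_n(f_t)&=\cB_n(u)+\frac1{2n}\sum_k\kappa_k\psi_{k,2}(u),\label{mean}\\
\sigma_n(f_{t_1},f_{t_2})&=\cC_n(u_1,u_2)
+\frac1n\sum_k\kappa_k\psi_{k,1}(u_1)\psi_{k,1}(u_2).\label{cov}
\end{align}
\item[(ii)] For $f\in C^{k_0}[0,1]$ we have $\sigma_n(f,f)\ge0$ and
\[
\E|T(f)-\nu_n(f)|+|\mu_n(f)|+\sigma_n(f,f)^{1/2}\le Cs_n\|f\|_{C^{k_0}} .
\]
\item[(iii)] If $pq+n\theta\to\infty$, then
\[
\sup_{\|f\|_{C^{k_0}}\le1}d_{BL}\bigg(\frac{T(f)-\nu_n(f)}{s_n},\
\mathcal N\Big(\frac{\mu_n(f)}{s_n},\frac{\sigma_n(f,f)}{s_n^2}\Big)\bigg)
\longrightarrow0 .
\]
\end{enumerate}
\end{theorem}

Joint normality for several test functions follows by linearity. Since
$f_t=-\sum_jt^j\lambda^j/j$, the parameters for polynomials are Taylor coefficients of
\eqref{center}--\eqref{cov}. For Pillai's trace $T(\mathrm{id})=\sum_i\lambda_i$ this
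gives the following result.

\begin{corollary}\label{cor}
Let the data be normal and assume (A2). Put $a=n-p$, $b=n-q$,
$\chi_0=\sum(1-\tau_i)^2$, $\chi_1=\sum\tau_i(1-\tau_i)$ and
$\chi_2=\sum\tau_i(1-\tau_i)^2$. Then
\begin{gather*}
\nu_n(\mathrm{id})=\frac{pq}n+\frac{ab\,\theta}{n(n-\theta)},\qquad
\mu_n(\mathrm{id})=-\frac{ab\,\chi_1}{(n-\theta)^3},\\
\sigma_n(\mathrm{id},\mathrm{id})=\frac{2ab}{(n-\theta)^6}
\Big\{[a\chi_0+(p-\theta)^2][b(\chi_0+q-p)+(q-\theta)^2]
+2ab[(n-\theta)\chi_2+\chi_1^2]\Big\}.
\end{gather*}
Let $Z$ be standard normal with $(1-\alpha)$-quantile $z_{1-\alpha}$. If
$pq\to\infty$, then
\[
\sup_{\bSig}\bigg|\,\mathbb P\Big(\sum_i\lambda_i>\frac{pq}n
+z_{1-\alpha}\frac{\sqrt{2abpq}}{n^2}\Big)
-\mathbb P\Big(Z>z_{1-\alpha}-\theta\sqrt{\frac{ab}{2pq}}\Big)\bigg|\longrightarrow0 .
\]
\end{corollary}

\begin{remark}[Fisher matrices]
Suppose that $\mathbb P(\lambda_1\le\lambda^*)\to1$ and that $f$ is smooth only in a
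neighbourhood of $[0,\lambda^*]$. Then Theorem~\ref{main} applies to any smooth
extension of $f$. This covers the situation of \cite[Theorem~3]{BDP}, where the
eigenvalues of the Fisher matrix stay bounded, and in particular the statistics of Wilks
and of Lawley and Hotelling. For functions that are smooth on $[0,1]$, the matrix
$\mathbf R$ may be unbounded, $\bSig$ may be singular, and $p+q$ may exceed $n$. The
limit formulas of \cite{BDP} are not used here.
\end{remark}

\begin{remark}[The growth condition is necessary]
Let the data be normal and let $pq+n\theta$ be bounded. Along a subsequence, $p$ and $q$
are constant and $\sqrt n\,\bSig_{11}^{-1/2}\bSig_{12}\bSig_{22}^{-1/2}$ converges. By
the ordinary CLT, $n\sum_i\lambda_i$ tends to a possibly non-central $\chi^2_{pq}$ law.
As $ns_n$ has a positive limit, the conclusion of (iii) fails.
\end{remark}

\begin{remark}[Finite rank alternatives]
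If $p$ and $q$ are proportional to $n$, Corollary~\ref{cor} shows that a single fixed
$\tau_1>0$ raises the asymptotic power above $\alpha$. The effect enters through the
centering $\nu_n$. This corrects the conclusion of \cite[Remark~3]{BDP} that bounded
alternatives of finite rank do not affect the power. It agrees with the non-trivial
power envelopes of \cite{JO}.
\end{remark}

\begin{remark}[Limitations]
We do not treat $q/n\to1$, and we have not optimized $k_0$. Functions that are singular
at $1$ are covered only when $\lambda_1$ stays away from $1$. Part (iii) gives a
standardized CLT when $\sigma_n(f,f)$ is of order $s_n^2$. For normal data and
$f=\mathrm{id}$ this holds if $\tau_1$ stays away from $1$, by Corollary~\ref{cor}. It
cannot hold in general, because $T(f)$ is constant when all $\tau_i=1$. The mean of the
data is assumed to be known. For normal data, estimating it replaces $n$ by $n-1$.
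\end{remark}

\section{Appendix: Proofs}\label{s4}

After a linear change of variables in each block, $\bSig_{11}=\bI$ and
$\bSig_{22}=\bI$. Then $|\ba_k|,|\bb_k|\le1$, $\sum_k|\ba_k|^2=p$ and
$\sum_k|\bb_k|^2=q$. Note that $p/N\le s_N\le C$ and $s_N\le s_n\sqrt{n/N}$ for
$N\ge n$. The growth condition says that $ns_n\to\infty$. A \emph{mixed sample} consists
of independent observations, each distributed either as in (A1) or as
$\mathcal N(\mathbf 0,\bSig)$. We put $L(t)=T(f_t)$ and abbreviate ``uniformly
integrable'' to u.i.

Parametrize $\Omega=\mathbb C\setminus[1,\infty)$ by $t=4\zeta/(1+\zeta)^2$,
$|\zeta|<1$, and put $\omega=\sqrt{1-t}=(1-\zeta)/(1+\zeta)$. We write $O^*(x)$ for a
quantity bounded by $Cx(1-|\zeta|)^{-K}$ on $\Omega$, with $K$ absolute. Thus $t$ and
$(1-t\lambda)^{-1}$ are $O^*(1)$ for $\lambda\in[0,1]$. By Cauchy's formula, such bounds
on analytic functions, also in $L^r$ norms, pass to derivatives in $t$. If $F$ is
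analytic on $\Omega$, omits $(-\infty,0]$ and has $F(0)=1$, then the Schwarz lemma
applied to $\sqrt F$ gives
\begin{equation}\label{schwarz}
|F|+\operatorname{dist}(F,(-\infty,0])^{-1}=O^*(1),\quad\text{and hence}\quad
\log F=O^*(|F-1|).
\end{equation}
All logarithms are principal.

\subsection{Preliminary lemmas}

\begin{lemma}\label{ui}
(a) Let $d_j$ be martingale differences in a Hilbert space, and let $c_j$ be constants
such that $\|d_j\|^2/c_j^2$ is u.i. Then $\|\sum d_j\|^2/\sum c_j^2$ is u.i.

(b) Under (A1), $|\bw^\top\bB\bw-\tr\bB|^2/\|\bB\|_F^2$ is u.i.\ over symmetric $\bB$,
and
\begin{equation}\label{qf}
\operatorname{Cov}(\bw^\top\bB\bw,\bw^\top\bB'\bw)
=2\tr\bB\bB'+\sum_k\kappa_kB_{kk}B'_{kk}.
\end{equation}
\end{lemma}

\begin{proof}
Truncate $d_j$ at $Rc_j$ and recenter. After normalization, the truncated sum has $L^4$
norm $O(R)$ by Burkholder's inequality, and the remainder has $L^2$ norm tending to $0$
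as $R\to\infty$. This proves (a), which also handles the diagonal part in (b). The
off-diagonal part has $L^4$ norm $O(\|\bB\|_F)$, by Burkholder's inequality applied
twice. Formula \eqref{qf} follows by expansion.
\end{proof}

\begin{lemma}\label{least}
For a mixed sample of size $N\ge n-2$, we have $\bS_{11}\succeq cN\bI$ and
$\bS_{22}\succeq cN\bI$ outside an event of probability at most $Ce^{-cN}$. If
$\hat s^2=s_N^2+N^{-1}\sum_i\lambda_i$, then $\hat s^2/s_N^2$ is u.i. For normal samples
it has bounded moments of every order.
\end{lemma}

\begin{proof}
We treat $\bS_{22}$, and may assume $q\le(1-\eps)N$ after halving $\eps$. Let $\bS'$ be
the sum of the first $N_1=\lceil(1-\eps/2)N\rceil$ matrices $\by_j\by_j^\top$. Fix
$\eta>0$, let $\bG=(\bS'+\eta N\bI)^{-1}$, and define $\bG_j$ likewise without $\by_j$.
Then $q\ge\tr\bG\bS'=\sum_jQ_j/(1+Q_j)$, where $Q_j=\by_j^\top\bG_j\by_j$. By \eqref{qf}
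and the rank one bound $|\tr\bG_j-\tr\bG|\le(\eta N)^{-1}$, we have
$\E|Q_j-\tr\bG|\to0$. So $\E(1+\tr\bG)^{-1}\ge\eps/2-o(1)$ and
$\mathbb P(\tr\bG\le8/\eps)\ge\eps/4$.

Let $V$ be the span of the eigenvectors of $\bS'$ with eigenvalues at most $\eta N$. Its
dimension is at most $2\eta N\tr\bG$, and changes by at most one if one observation is
changed. The bounded difference inequality gives $\dim V\le17\eta N/\eps$ outside an
exponentially small event.

Condition on $\bS'$ and apply the small ball method of \cite{KM} to the remaining
$N_2\ge\eps N/3$ observations. The set $\mathcal S$ of unit vectors with
$\bv^\top\bS'\bv\le\eta^2N$ lies within distance $\sqrt\eta$ of $V$. For
$\phi(x)=\min(|x|,1)$, the fourth moment bound gives
$\E\phi(\bv^\top\by_j)\ge c_0>0$. Symmetrization and contraction yield
\[
\E\sup_{\bv\in\mathcal S}\Big|\sum_{j>N_1}
\big(\phi(\bv^\top\by_j)-\E\phi(\bv^\top\by_j)\big)\Big|
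\le4\sqrt{N_2}\,\big(\sqrt{\dim V}+\sqrt{\eta q}\big)\le c_0N_2/4
\]
for small $\eta$. By bounded differences and Cauchy--Schwarz,
$\inf_{\mathcal S}\sum_{j>N_1}(\bv^\top\by_j)^2\ge c_0^2N_2/4$ outside an exponentially
small event. This proves the first claim.

On the good event, $\sum_i\lambda_i\le C\theta+CN^{-2}\|\bS_{12}-N\bSig_{12}\|_F^2$. The
variables $\|\bx_j\by_j^\top\|_F^2/(pq)\le|\bx_j|^4/p^2+|\by_j|^4/q^2$ are u.i.\ by
Lemma~\ref{ui}(b), and have bounded moments in the normal case. Now use
Lemma~\ref{ui}(a), respectively Burkholder's inequality.
\end{proof}

Always $L(t)=O^*(N)$ and $s_N\ge1/N$. The exceptional events of Lemma~\ref{least} are
therefore negligible in all estimates below, and we do not display them.

Call a measure $\nu$ on $[0,1]$ \emph{admissible at time $N$} if it has mass $p$ and
$\nu([0,1))\le N-q$. This class is convex and weakly closed. It contains
$\sum_i\delta_{\lambda_i}$ for a normal sample of size $N$, because the row spaces of
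the two blocks intersect in dimension at least $p+q-N$. With $\ell(t)=\nu(f_t)$, we
associate to $\nu$ the functions
\[
\pi(t)=\int\frac{1-\lambda}{1-t\lambda}\,d\nu=p+(1-t)\ell'(t),\qquad
\Phi=\log\frac D{ab},\qquad v=-\frac{t(1-t)\Pi}D,
\]
in the notation \eqref{defs}. Note that $\partial\Phi/\partial\pi=v/(1-t)$.

\begin{lemma}\label{adm}
If $\nu$ is admissible, then on $\Omega$ the function $D$ omits $(-\infty,0]$, and
$\re(\omega\Pi/D)\ge0$.
\end{lemma}

\begin{proof}
Let $\tilde\nu=\nu+(q-p)\delta_0$, $m=\nu([0,1))\le b$ and
$\tilde m=\tilde\nu([0,1))\le a$. If $m=0$, then $\pi=0$ and the claim is clear. For
$\lambda<1$, the number $\omega(1-\lambda)/(1-t\lambda)$ has reciprocal
$1/\omega+\omega\lambda/(1-\lambda)$. It therefore lies in the convex set
$\{y\ne0:\re(1/y)\ge\re(1/\omega)\}$, and so does the average $\omega\pi/m$. Hence
\[
\frac D{\omega\pi}=\frac{ab}{\omega\pi}-\frac{\tilde m}\omega
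+\int_{[0,1)}\frac\omega{1-t\lambda}\,d\tilde\nu
\]
has positive real part, because $ab/m\ge\tilde m$ and $\re(\omega/(1-t\lambda))>0$. Thus
$D$ is a product of two numbers in the open right half plane, and
$\re(\omega\pi/D)>0$. By symmetry $\re(\omega\tilde\pi/D)>0$.
\end{proof}

Lemma~\ref{adm} and \eqref{schwarz} give $1/D=O^*(N^{-2})$. So for admissible measures
\begin{equation}\label{Phib}
\partial_\pi\Phi=O^*(N^{-1}),\qquad\partial_\pi^2\Phi=O^*(N^{-2}),\qquad
\partial_N\Phi=O^*(pq/N^3).
\end{equation}

\subsection{Adding or deleting one observation}

Let $z^2=t$ and $\bC=\bigl(\begin{smallmatrix}1&z\\z&1\end{smallmatrix}\bigr)$. For a
$2\times2$ matrix $\bK$, let $\bK\circ\bS$ be the matrix with blocks $K_{il}\bS_{il}$.
Then $\bH=\bC\circ\bS$ has determinant $\det\bS_{11}\det\bS_{22}\,e^{L(t)}$. Suppose
that $\bS$ is changed by $\varsigma^{-1}\binom\bx\by\binom\bx\by^\top$. Then $\bH$
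changes by $\varsigma^{-1}\bU\bC\bU^\top$, where $\bU=\operatorname{diag}(\bx,\by)$ has
two columns. Put
\[
\bm\xi=\bS_{11}^{-1/2}\bx,\quad\bm\eta=\bS_{22}^{-1/2}\by,\quad
\mathbf Y=\bS_{11}^{-1/2}\bS_{12}\bS_{22}^{-1/2},\quad
\mathcal G=(\bI-t\mathbf Y\mathbf Y^\top)^{-1},
\]
and define the quadratic forms $\alpha_1=|\bm\xi|^2$, $\alpha_2=|\bm\eta|^2$,
$\gamma_1=\bm\xi^\top\mathbf Y\mathbf Y^\top\mathcal G\bm\xi$,
$\gamma_2=\bm\eta^\top\mathbf Y^\top\mathcal G\mathbf Y\bm\eta$ and
$\gamma_3=\bm\xi^\top\mathcal G\mathbf Y\bm\eta$. Block inversion gives
\begin{equation}\label{Gamma}
\bm\Gamma=\bU^\top\bH^{-1}\bU=
\begin{pmatrix}\alpha_1+t\gamma_1&-z\gamma_3\\-z\gamma_3&\alpha_2+t\gamma_2\end{pmatrix}.
\end{equation}
The change $\Delta$ of $L(t)$ satisfies $e^\Delta=\cR(\br)$, where
$\br=(\varsigma,\alpha_1,\alpha_2,\gamma_1,\gamma_2,\gamma_3)$ and
\begin{equation}\label{R}
\begin{aligned}
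\cR&=\frac{\det(\varsigma\bI+\bC\bm\Gamma)}{(\varsigma+\alpha_1)(\varsigma+\alpha_2)}\\
&=1+t\,\frac{\varsigma(\gamma_1+\gamma_2-2\gamma_3)-\alpha_1\alpha_2
+(1-t)(\alpha_1\gamma_2+\alpha_2\gamma_1+t\gamma_1\gamma_2-\gamma_3^2)}
{(\varsigma+\alpha_1)(\varsigma+\alpha_2)} .
\end{aligned}
\end{equation}
We use this formula in two situations. In both, $\bS$ comes from $N$ observations.

\emph{Addition.} The sample is mixed, $\varsigma=1$, and $(\bx,\by)$ is a further
independent observation of either type. We condition on the sample.

\emph{Deletion.} The sample is the initial part of an infinite normal sample, $N>n$, and
we delete observation $N$. We condition on the $\sigma$-field $\cF_N$ generated by $\bS$
and all later observations. Choose a matrix $\mathbf X$ with $N$ columns and
$\mathbf X\mathbf X^\top=\bS$. By rotation invariance, the deleted observation has the
conditional law of $\mathbf X\bg/|\bg|$, with $\bg\sim\mathcal N(\mathbf0,\bI_N)$. So we
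take $\binom\bx\by=\mathbf X\bg/\sqrt N$ and $\varsigma=-|\bg|^2/N$.

Let $\bar\br$ be the conditional mean of $\br$. Let $\be$ be $\br-\bar\br$ divided
coordinatewise by $(1,\sqrt{p/N},\sqrt{q/N},\hat s,\hat s,\hat s)$. Since
$\|\mathbf Y\|_F^2\le N\hat s^2$, the coordinates of $\be$ are centered quadratic forms
in $\bw$ or $\bg$ whose matrices have Frobenius norm $O^*(N^{-1/2})$. Write
\[
\Delta=\Delta_0+\Delta_1+\Delta_2+\Delta_3,
\]
where $\Delta_0,\Delta_1,\Delta_2$ are the Taylor terms of $\log\cR$ at $\bar\br$ of
orders $0,1,2$.

\begin{lemma}\label{step}
In both situations, $\log\cR=O^*(\hat s)$ on a complex ball $|\be|\le\varrho$ with
$1/\varrho=O^*(1)$, and $\Delta_i=O^*(\hat s|\be|^i)$ for $i\le2$. For addition,
$\Delta_3=O^*(\hat s\min(|\be|^2,|\be|^3))$. For deletion, $\Delta_0$ is the function
$\Phi$ of the measure $\sum_i\delta_{\lambda_i}$, and the conditional $L^3$ norm of
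$\Delta_i$ is $O^*(\hat sN^{-i/2})$ for $i\le3$.
\end{lemma}

\begin{proof}
We first show that $\cR(\br)$ and $\cR(\bar\br)$ omit $(-\infty,0]$. For $x\in[-1,1]$,
\[
\frac{1+zx}\omega=\frac{1+x}2\sqrt{\frac{1+z}{1-z}}+\frac{1-x}2\sqrt{\frac{1-z}{1+z}}
\]
has positive real part. By the spectral theorem, $\re(\omega\bC^{-1})\succ0$ and
$\re(\omega\bm\Gamma)\succeq0$, and the latter property passes to the mean of
$\bm\Gamma$. For addition, $\cR$ is a positive multiple of
$\det(\omega\bC^{-1}+\omega\bm\Gamma)$. A complex symmetric $2\times2$ matrix with
positive definite real part has determinant outside $(-\infty,0]$, which proves the
claim. For deletion, $\cR(\br)$ is the reciprocal of a ratio for addition. Moreover
$\bar\br=(-1,p/N,q/N,\gamma,\gamma,\gamma)$ with $N\gamma=(p-\pi)/(1-t)$. Thus
$\cR(\bar\br)=D/(ab)$ by \eqref{R}, and Lemma~\ref{adm} applies. It follows that
$\Delta=\log\cR(\br)$, and that \eqref{schwarz} holds for $\cR(\br)$ and $\cR(\bar\br)$.

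In both situations $\bar\alpha_1=O(p/N)$, $\bar\alpha_2=O(q/N)$ and
$\bar\gamma_i=O^*(\hat s^2)$. Since $\sqrt{pq}/N\le\hat s\le C$, \eqref{R} gives
\begin{equation}\label{R1}
\cR-1=O^*\big(\hat s(1+|\be|)^2\big)
\end{equation}
whenever the denominator is bounded away from zero. This is so for complex $|\be|\le c$,
and for all realizations in the case of addition. By Cauchy's estimates and
\eqref{schwarz}, there is a ball $|\be|\le\varrho$ as stated on which $\cR$ keeps half
its distance from $(-\infty,0]$. There $\log\cR=O^*(\hat s)$. Cauchy's estimates now
give all the bounds when $|\be|\le\varrho/2$.

If $|\be|>\varrho/2$, then for addition $\Delta=O^*(\hat s|\be|^2)$ by \eqref{schwarz}
and \eqref{R1}. For deletion this event has probability $O^*(N^{-15})$, by Gaussian
moment bounds, while $\Delta=O^*(1)$ and $\hat s\ge1/N$.
\end{proof}

From now on primes denote derivatives in $t$, except in $t_N'(u)$, and the subscripts
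$1,2$ on the quantities \eqref{defs} and on $v$ denote evaluation at $t_1,t_2$.

\begin{lemma}\label{mom}
For deletion, with $\pi$ and $v$ computed from $\sum_i\delta_{\lambda_i}$,
\begin{align}
\E[\Delta_1(t_1)\Delta_1(t_2)\mid\cF_N]
&=2\Big[\frac{v_1-v_2}{t_1-t_2}-\frac{v_1}{t_1}-\frac{v_2}{t_2}+v'(0)\Big],\label{Q}\\
\E[\Delta_2(t)\mid\cF_N]
&=\Xi:=\frac{a+b}{ab}-v'-\frac{a+b+(1-2t)\Pi+t(1-t)\pi'}D .\label{Xi}
\end{align}
\end{lemma}

\begin{proof}
Choose orthonormal bases $(\bu_i)_{i\le p}$ and $(\bv_i)_{i\le q}$ of the row spaces of
the two blocks of $\mathbf X$, with $\bu_i^\top\bv_j=\sqrt{\lambda_i}\,\delta_{ij}$. Put
$\lambda_i=0$ for $i>p$ and
\[
\mathbf P=\sum_{i\le p}\frac{\bu_i\bu_i^\top}{1-t\lambda_i},\quad
\mathbf Q=\sum_{i\le q}\frac{\bv_i\bv_i^\top}{1-t\lambda_i},\quad
\mathbf J=\sum_{i\le p}
\frac{\sqrt{\lambda_i}(\bu_i\bv_i^\top+\bv_i\bu_i^\top)}{2(1-t\lambda_i)} .
\]
Let $\bE_1,\bE_2,\bE_3$ be $\bI-(1-t)\mathbf P$, $\bI-(1-t)\mathbf Q$ and
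$\bI-(1-t)\mathbf J$. Their traces are $A,B,h$. With $E_i=\bg^\top\bE_i\bg$, formula
\eqref{R} reads $\cR=W(t)/W(0)$, where $W=(E_1E_2-tE_3^2)/(1-t)$. By \eqref{alg}, $W=D$
at the means, and the linear term of $\log W$ is $(\bg^\top\bZ\bg-\tr\bZ)/D$, where
\[
\bZ=(a+b)\bI-\bN,\qquad\bN=B\mathbf P+A\mathbf Q-2k\mathbf J,\qquad k=th,\qquad
\tr\bZ=2D .
\]
We claim that
\begin{equation}\label{key}
\frac{\tr\bZ_1\bZ_2}{D_1D_2}=\frac{v_1-v_2}{t_1-t_2}
+\frac{a+b-t_1\Pi_1}{D_1}+\frac{a+b-t_2\Pi_2}{D_2}.
\end{equation}
Indeed, $\tr\bN_1\bN_2=(q-p)A_1A_2+\sum_{i\le p}H(\lambda_i)$, where
\begin{multline*}
(1-t_1\lambda)(1-t_2\lambda)H(\lambda)=A_1A_2+B_1B_2+2k_1k_2(\lambda+\lambda^2)\\
+\lambda\,[A_1B_2+A_2B_1-2k_1(A_2+B_2)-2k_2(A_1+B_1)].
\end{multline*}
Here $H(1)=(a+b)^2$ by \eqref{alg}. Partial fractions give
\[
H(\lambda)=H(0)+\frac1{t_1-t_2}\Big[X_{12}\frac{t_1(1-t_1)\lambda}{1-t_1\lambda}
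-X_{21}\frac{t_2(1-t_2)\lambda}{1-t_2\lambda}\Big],
\]
with $X_{12}=B_2(a-t_1\tilde\pi_1)+A_2(b-t_1\pi_1)-2k_2(b-\pi_1)$. Summing over the
$\lambda_i$ and subtracting $NH(1)$, we get
\[
\tr\bN_1\bN_2-N(a+b)^2=-aB_1B_2-bA_1A_2-\frac{k_1X_{12}-k_2X_{21}}{t_1-t_2}.
\]
The identities $k(a-t\tilde\pi)=tD+(1-t)a(B-b)$, $k(b-t\pi)=tD+(1-t)b(A-a)$ and
$k(b-\pi)=D-(1-t)ab$ show that
\begin{multline*}
k_1X_{12}=D_1[(t_1-t_2)(a+b)-(1-t_1)t_2\Pi_2]\\
+(1-t_1)[aB_1B_2+bA_1A_2-ab(a+b)(1-t_2)].
\end{multline*}
Since $\tr\bZ_1\bZ_2=\tr\bN_1\bN_2-N(a+b)^2+2(a+b)(D_1+D_2)$, it follows that
\[
\tr\bZ_1\bZ_2=(a+b)(D_1+D_2)-\frac{(1-t_2)t_1\Pi_1D_2-(1-t_1)t_2\Pi_2D_1}{t_1-t_2},
\]
which is \eqref{key}. Taking differences with $t_1=0$ and $t_2=0$ gives \eqref{Q}.

The quadratic term of $\log W$ has mean
$2\tr(\bE_1\bE_2-t\bE_3^2)/((1-t)D)-\tr\bZ^2/D^2$. Here
\[
\frac{2\tr(\bE_1\bE_2-t\bE_3^2)}{1-t}
=2(N-p-q)+\sum_i\frac{(1-t)\lambda_i(2-t-t\lambda_i)}{(1-t\lambda_i)^2}
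=a+b-\Pi-t(1-t)\pi'.
\]
Use \eqref{key} with $t_1=t_2$, and subtract the value at $t=0$, which is $-(a+b)/(ab)$.
This gives \eqref{Xi}.
\end{proof}

\subsection{The centering measure}

Let $L_N$ denote $L$ for a normal sample of size $N$. The \emph{$r$-fold model} consists
of $r$ independent copies of $(\bx,\by)$, stacked blockwise, and has $rN$ observations.
It has the same $\eps$ and the same values of $s_N$, of $t_N$, and of the right sides of
\eqref{mean} and \eqref{cov}.

\begin{proposition}\label{cent}
There are admissible measures $\nu_N$, $N\in[n,\infty)$, such that $\ell_N(t)=\nu_N(f_t)$
solves
\begin{equation}\label{pde}
\partial_N\ell_N=-\Phi .
\end{equation}
For small $u$, the curve $N\mapsto t_N(u)$ solves $dt/dN=v$, and \eqref{center} holds
along it. Moreover $\|L_N-\ell_N\|_{L^2}=O^*(s_N)$, and under (A1)
$\E|L-\ell_n|=O^*(s_n)$.
\end{proposition}

\begin{proof}
\emph{Step 1: concentration.} Let $\E_j$ be the conditional expectation given the first
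$j$ observations. Then $L-\E L=\sum_j(\E_j-\E_{j-1})\Delta^{(j)}$, where $\Delta^{(j)}$
is the effect of adding observation $j$ to the others. The term $\Delta_0$ is
annihilated by $\E_j-\E_{j-1}$. By Lemmas \ref{ui}, \ref{least} and \ref{step},
$\Delta_1$ has $L^2$ norm $O^*(s_n/\sqrt n)$, and $\Delta_2+\Delta_3$ has $L^1$ norm
$O^*(s_n/n)$. For normal data the last bound also holds in $L^2$. Hence
\begin{equation}\label{conc}
\E|L-\E L|=O^*(s_n),\qquad\|L_N-\E L_N\|_{L^2}=O^*(s_N).
\end{equation}
Making one observation normal leaves $\Delta_0$ unchanged, and $\E\Delta_1=0$. Doing
this $n$ times gives $\E L-\E L_n=O^*(s_n)$.

\emph{Step 2: an approximate equation.} Let $m_N=\E L_N$. By Lemma~\ref{step} for
deletion, \eqref{Phib} and \eqref{conc}, we have $m_{N-1}-m_N=\Phi+O^*(s_N/N)$, where
$\Phi$ is evaluated at the expected spectral measure. Also $m_{N-1}-m_N=O^*(s_N)$.
Interpolate the expected measures linearly in $N$. They remain admissible, and
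\eqref{Phib} gives
\begin{equation}\label{approx}
\partial_Nm_N+\Phi=O^*(s_N/N).
\end{equation}
By the law of large numbers, $m_N\to\sum_if_t(\tau_i)$ locally uniformly as
$N\to\infty$.

\emph{Step 3: stability.} Let $m$ and $\tilde m$ come from admissible families with this
same limit, and suppose that $\partial_Nm+\Phi$ is $O^*(xs_N/N)$ for both. Their
difference $d$ satisfies $\partial_Nd+\bar v\,d'=O^*(xs_N/N)$, where $\bar v$ is the
average of $v$ over the segment joining the two measures. Along $dt/dN=\bar v$ we have
\[
\frac d{dN}\log|\zeta|=\re\frac{\bar v}{t\omega}\le0
\]
by Lemma~\ref{adm}. So these curves exist for all later times, and $|\zeta|$ does not
increase along them. Integrating from $N$ to $\infty$ gives $d_N=O^*(xs_N)$.

\emph{Step 4: existence.} Let $m_N^{(r)}$ be $1/r$ times the function $m_{rN}$ of the
$r$-fold model. The function $\Phi$ is unchanged when $N,p,q,\pi$ are all multiplied by
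$r$. Hence $m^{(r)}$ satisfies \eqref{approx} with error $O^*(s_N/(rN))$. By Step~3,
$m^{(r)}$ converges to an admissible solution $\ell$ of \eqref{pde}, and
$m_N-\ell_N=O^*(s_N)$. With Step~1 this gives the stated bounds.

\emph{Step 5: characteristics.} Differentiating \eqref{pde} in $t$ gives
\begin{equation}\label{dpi}
\partial_N\pi=-(1-t)D'/D=(1-t)\pi\tilde\pi/D-v\pi' .
\end{equation}
So along $dt/dN=v$ the pair $(t,\pi)$ solves
\begin{equation}\label{ode}
\frac{dt}{dN}=-\frac{t(1-t)\Pi}D,\qquad\frac{d\pi}{dN}=\frac{(1-t)\pi\tilde\pi}D .
\end{equation}
For fixed $p,q$ and large $N$, the right sides and their Lipschitz constants are
$O(N^{-2})$ on bounded sets. Thus $(t,\pi)$ tends to a limit $(u,\varpi(u))$, with
$|\zeta(u)|\le|\zeta(t)|$, and this limit determines the solution.

Now take $t=t_N(u)$ and $\pi=\varpi B_\circ/h_\circ$, which have this limit. Then
$\tilde\pi=\tilde\varpi A_\circ/h_\circ$, and by \eqref{alg}
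\begin{equation}\label{inv}
t\pi\tilde\pi=u\varpi\tilde\varpi,\qquad\frac{1-t}D=\frac{1-u}{A_\circ B_\circ}.
\end{equation}
The functions $A_\circ,B_\circ,h_\circ$ have derivative $1$ in $N$. Also
$h_\circ-A_\circ=(1-u)\varpi$ and $h_\circ-B_\circ=(1-u)\tilde\varpi$. Therefore
\[
\frac{d\log t}{dN}=\frac2{h_\circ}-\frac1{A_\circ}-\frac1{B_\circ}
=-\frac{(1-u)\Pi}{A_\circ B_\circ},\qquad
\frac{d\pi}{dN}=\frac{(1-u)\varpi\tilde\varpi}{h_\circ^2}
=\frac{(1-u)\pi\tilde\pi}{A_\circ B_\circ}.
\]
By \eqref{inv} this is \eqref{ode}.
\end{proof}

\subsection{The limit theorem for logarithmic test functions}

Let $\mathcal V$ be the real span of the constants and the $f_t$, $0<t<\delta$. These
functions are linearly independent, so \eqref{mean} and \eqref{cov} define $\mu_n$ and
$\sigma_n$ on $\mathcal V$.

\begin{proposition}\label{clt}
Fix $f\in\mathcal V$ and let $ns_n\to\infty$. Then $\mu_n(f)=O(s_n)$,
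$\sigma_n(f,f)=O(s_n^2)$, and
\[
\E\exp\Big(i\,\frac{T(f)-\nu_n(f)}{s_n}\Big)
-\exp\Big(i\,\frac{\mu_n(f)}{s_n}-\frac{\sigma_n(f,f)}{2s_n^2}\Big)\longrightarrow0 .
\]
\end{proposition}

In this subsection constants may depend on $f$.

\begin{proof}[Proof for normal data]
Fix one of the points $t$ occurring in $f$. Let $u=t_n^{-1}(t)$, $t_N=t_N(u)$ and
$\Theta_N=L_N-\ell_N$. Unless stated otherwise, $\pi,v,\Phi,\Xi$ are computed from
$\nu_N$ at the point $t_N$. With $\Delta$ the effect of deleting observation $N$,
\begin{equation}\label{incr}
\Theta_{N-1}(t_{N-1})-\Theta_N(t_N)
=[\Theta_{N-1}(t_{N-1})-\Theta_{N-1}(t_N)]+\Delta-(\ell_{N-1}-\ell_N).
\end{equation}
Write $\approx$ for equality up to $O(s_NN^{-3/2}+N^{-2})$ in $L^1$. Repeated
differentiation of \eqref{pde} gives $\partial_N^j\ell=O(N^{1-j})$ on compact sets. So
\[
\ell_{N-1}-\ell_N\approx\Phi-\tfrac12\dot\Phi,
\]
where $\dot\Phi$ is the total derivative of $\Phi$ in $N$ at fixed $t$. By
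Proposition~\ref{cent}, \eqref{Phib} and Lemmas \ref{step} and \ref{mom},
\[
\Delta_0\approx\Phi+v\Theta_N',\qquad\E[\Delta_2\mid\cF_N]\approx\Xi,\qquad
\Delta_3\approx0 .
\]
The same bounds show that $\Theta_{N-1}-\Theta_N$ is $O(s_NN^{-1/2}+N^{-1})$ in $L^1$,
uniformly on compact sets. Since $t_{N-1}-t_N=-v+O(N^{-2})$ and $v=O(1/N)$, the bracket
in \eqref{incr} is $\approx-v\Theta_N'$. This cancels the term $v\Theta_N'$ in
$\Delta_0$. Hence \eqref{incr} is
\[
\approx\Delta_1+(\Delta_2-\E[\Delta_2\mid\cF_N])+\Xi+\tfrac12\dot\Phi .
\]
By \eqref{dpi} and $(vD)'=-(1-2t)\Pi-2t(1-t)\pi'$,
\[
\dot\Phi=\frac{a+b}D-\frac{a+b}{ab}-\frac{vD'}D
=v'+\frac{a+b+(1-2t)\Pi+2t(1-t)\pi'}D-\frac{a+b}{ab}.
\]
Along the characteristic we have $v'=\partial_N\log t_N'(u)$, and $dD/dN=a+b$ by
\eqref{inv}. Also $\frac d{dN}\log(t(1-t))=-(1-2t)\Pi/D$. Therefore, using \eqref{inv}
once more,
\begin{align*}
\Xi+\tfrac12\dot\Phi&=-\frac12\Big[v'+\frac{a+b+(1-2t)\Pi}D-\frac{a+b}{ab}\Big]\\
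&=-\frac12\frac d{dN}\log\frac{t_N'(u)D}{t(1-t)ab}=-\partial_N\cB_N(u).
\end{align*}
Similarly, the right side of \eqref{Q}, computed from $\nu_N$ at $t_N(u_1)$ and
$t_N(u_2)$, equals $-\partial_N\cC_N(u_1,u_2)$.

For complex $N'$ with $|N'-N|\le\eps N/2$ and small complex $u$, the function
$t_{N'}(u)$ equals $ua/(b+u(q-p))$ up to a factor $1+O(p/N)$, with $a,b$ taken at $N'$.
The expression $\cC$ vanishes for M\"obius maps, and $\cB$ vanishes when $\varpi=0$.
Hence $\cB_{N'}$ and $\cC_{N'}$ are $O(p/N)$, and their second derivatives in $N$ are
$O(p/N^3)$. Sums of first derivatives over $N>n$ can thus be replaced by integrals at a
cost $O(p/n^2)=O(s_n/n)$.

Now sum \eqref{incr} over $N>n$, noting that $\Theta_N\to0$. The centered terms
$\Delta_2$ are orthogonal, so their sum has $L^2$ norm $O(s_nn^{-1/2})$. We obtain
\[
L_n(t)-\ell_n(t)=\cB_n(u)+\sum_{N>n}\Delta_{1,N}(t_N)+O_{L^1}(s_nn^{-1/2}+n^{-1}),
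\]
and the error is $o(s_n)$. The $\Delta_{1,N}$ are martingale differences as $N$
decreases. Replacing the empirical measure by $\nu_N$ in \eqref{Q} costs $O(s_N/N^2)$ in
$L^1$. So the conditional covariances sum to $\cC_n(u_1,u_2)+O_{L^1}(s_n/n)$, and
$s_n/n=o(s_n^2)$. By Lemma~\ref{step} this sum is $O(s_n^2)$ in $L^1$, and the third
absolute moments sum to $O(s_n^3n^{-1/2})$. The martingale CLT
\cite[Corollary~3.1]{HH} states that convergence in probability of the summed
conditional variances to a constant, together with Lyapunov's condition, implies
asymptotic normality. Apply it along subsequences, after cutting off the sum at a
sufficiently large $N$.
\end{proof}

For non-normal data we need the entries of $\bH^{-1}$. Let $t\in[0,\delta)$ be fixed,
$z=\sqrt t$, $u=t_n^{-1}(t)$ and $N=n$. Define
\[
\bK=\frac{1-t}{n(1-u)}\begin{pmatrix}A_\circ&uh_\circ/z\\uh_\circ/z&B_\circ\end{pmatrix},
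\qquad\bG^*=(n\,\bK\circ\bSig)^{-1},
\]
with $u/z=0$ at $t=0$. Let $\mathcal T(\bG)$ be the $2\times2$ matrix with entries
$\tr(\bG_{il}\bSig_{li})$. It is the mean of $\bU^\top\bG\bU$ over an independent
observation.

\begin{lemma}\label{iso}
We have $\bK^{-1}=\bC^{-1}+\mathcal T(\bG^*)$. For a mixed sample of size $n-1$, let
$\bG=(\bH+\bI/n)^{-1}$. Then $n^3|\bu^\top(\bG-\bG^*)\bv|^2$ is u.i.\ over deterministic
unit vectors $\bu,\bv$.
\end{lemma}

\begin{proof}
For any $\bK\succ0$ put $k=\sqrt{K_{11}K_{22}}$, $y=K_{12}/k$ and $u=y^2$. The singular
value decomposition of $\bSig_{12}$ reduces $\bK\circ\bSig$ to blocks of size at most
two. The equation $\bK^{-1}=\bC^{-1}+\mathcal T((n\bK\circ\bSig)^{-1})$ then becomes
\begin{equation}\label{dyson}
\frac{(K_{11},K_{22},zk)}{1-t}=\frac{(A_\circ,B_\circ,yh_\circ)}{n(1-u)} .
\end{equation}
The stated matrix solves this system, by \eqref{tN}.

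Let $\bG_j$ be $\bG$ without observation $j$, and put
$\bK_j=(\bC^{-1}+\bU_j^\top\bG_j\bU_j)^{-1}$, so that $0\prec\bK_j\preceq2\bI$. Then
\[
\bG_j-\bG=\bG_j\bU_j\bK_j\bU_j^\top\bG_j,\qquad\bG\bU_j\bC=\bG_j\bU_j\bK_j .
\]
By Lemma~\ref{least}, $\|\bG_j\|=O(1/n)$ outside an exponentially small event, and
always $\|\bG_j\|\le n$. By Lemma~\ref{ui}(b), $n^4|\bu^\top(\bG-\bG_j)\bv|^2$ is u.i.
The martingale decomposition and Lemma~\ref{ui}(a) show that
$n^3|\bu^\top(\bG-\E\bG)\bv|^2$ is u.i.

Put $\tilde\bK=(\bC^{-1}+\mathcal T(\E\bG))^{-1}$, so that
$c\bI\preceq\tilde\bK\preceq2\bI$. The bounds just proved and \eqref{qf} give
$\E\|\bK_j-\tilde\bK\|^2=O(1/n)$. Since $\bI=\bG\bH+\bG/n$, H\"older's inequality gives
\[
\bu^\top\bv=\sum_j\E\,\bu^\top\bG_j\bU_j\bK_j\bU_j^\top\bv+O(n^{-2})
=n\,\bu^\top(\E\bG)(\tilde\bK\circ\bSig)\bv+O(n^{-1/2}).
\]
As $\tilde\bK\circ\bSig\succeq c\bI$, we get
$\|n\E\bG-(\tilde\bK\circ\bSig)^{-1}\|=O(n^{-1/2})$. So $\tilde\bK$ solves \eqref{dyson}
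up to $O(n^{-1/2})$. Its parameter $\tilde u$ therefore satisfies
$t_n(\tilde u)=t+O(n^{-1/2})$. On $[0,1)$ we have $A_\circ,B_\circ\le h_\circ$, and so
$t_n(\tilde u)\ge\tilde u$. Thus $\tilde u$ lies in the disc where $t_n$ is invertible,
and $\tilde u=u+O(n^{-1/2})$. Now \eqref{dyson} gives $\tilde\bK=\bK+O(n^{-1/2})$.
\end{proof}

On the good event $\bG$ and $\bH^{-1}$ differ by $O(n^{-3})$. We therefore use
Lemma~\ref{iso} with $\bG=\bH^{-1}$.

\begin{proof}[Proof of Proposition~\ref{clt} under (A1)]
Write $s=s_n$ and $F=(T(f)-\nu_n(f))/s$. Let $\varphi_j=\E e^{iF}$ for the mixed sample
whose last $n-j$ observations are normal. All estimates below are uniform in $j$. Adding
observation $j$ to the others, Lemma~\ref{step} gives $F=F_0+F_1+F_2+F_3$. Here $F_0$
depends only on the other observations, and $F_1,F_2$ are a linear and a quadratic form
in $\br-\bar\br$. The vectors $\br$ and $\be$ now collect the coordinates for all points
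$t$ in $f$. With $x=|\be|\hat s/s$, considering $x\le1$ and $x>1$ separately,
\[
|e^{i(F-F_0)}-1-iF_1-iF_2+\tfrac12F_1^2|\le C\min(x^2,x^3).
\]
The variable $n|\be|^2$ is conditionally u.i., and $\hat s^2/s^2$ is u.i. So $nx^2$ is
u.i., and the right side has expectation $o(1/n)$.

Let $\br^k$ be the vector of the quadratic forms $\alpha_i,\gamma_i$ at
$(\bx,\by)=(\ba_k,\bb_k)$. Comparing the two laws of observation $j$ by \eqref{qf},
\begin{equation}\label{swap}
\varphi_j-\varphi_{j-1}=\frac1n\E[e^{iF_0}\Lambda]+o(1/n),\qquad
\Lambda=n\sum_k\kappa_k\big\{iF_2(\br^k)-\tfrac12F_1(\br^k)^2\big\}.
\end{equation}
The Frobenius norm bounds give $|\Lambda|\le C\hat s^2/s^2$.

Define $\bar\br^*$, $\br^{k*}$ and $\Lambda^*$ by replacing $\bH^{-1}$ by $\bG^*$ in
\eqref{Gamma}, both at $t$ and at $0$. Let $\|\cdot\|_s$ be the Euclidean norm after
dividing $\alpha_1,\alpha_2,\gamma_i$ by $\sqrt{p/n},\sqrt{q/n},s$, respectively. We
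claim that, in probability,
\begin{equation}\label{claim}
\|\bar\br-\bar\br^*\|_s\to0,\qquad n\sum_k\|\br^k-\br^{k*}\|_s^2\to0 .
\end{equation}
By Lemma~\ref{iso}, the coordinates $\alpha_1,\gamma_1,\gamma_3$ of the first difference
are $O_P(pn^{-3/2})$, and their squares in the second difference sum over $k$ to
$O_P(pn^{-3})$. For $\alpha_2,\gamma_2$ the same holds with $q$ in place of $p$. Since
$p/n\le s$ and $ns\to\infty$, this proves \eqref{claim} for all coordinates except
$\gamma_2$. Since $q/(ns)^2\le1/p$, it also settles $\gamma_2$ if $p\to\infty$.

Passing to subsequences, it remains to treat $\gamma_2$ for bounded $p$. The matrix of
$t\gamma_2$ is $\bG_{22}(t)-\bG_{22}(0)=\bG_{21}\bG_{11}^{-1}\bG_{12}$. By \eqref{inv},
$K_{22}=D_\circ/(nA_\circ)=b/n+O(1/n)$. So the starred matrix is
$\bG^*_{21}(\bG^*_{11})^{-1}\bG^*_{12}+O(n^{-2})\bI$. Both traces are $O(1/n)=o(s)$, and
the multiple of $\bI$ contributes $O(1/n)$ to the second part of \eqref{claim}. Put
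$\bg_k=n\bG_{12}\bb_k$ and $\bg_k^*=n\bG_{12}^*\bb_k$. Then $|\bg_k^*|\le C$ and
\[
\sum_k|\bg_k^*|^2\le C\theta\le Cns^2,\qquad
\sum_k|\bg_k-\bg_k^*|^2=O_P(q/n)=O_P(ns^2).
\]
The uniform integrability in Lemma~\ref{iso} gives
$\sum_k\mathbb P(|\bg_k-\bg_k^*|>\eta)=o(q/n)$ for every $\eta>0$. Hence
$\max_k|\bg_k-\bg_k^*|=o_P(1)$. Also $(n\bG_{11})^{-1}-(n\bG_{11}^*)^{-1}=o_P(1)$.
Therefore, uniformly in $k$,
\[
\bg_k^\top(n\bG_{11})^{-1}\bg_k-\bg_k^{*\top}(n\bG^*_{11})^{-1}\bg^*_k
=o_P(1)(|\bg_k|+|\bg_k^*|).
\]
The squares sum to $o_P(ns^2)$, which completes the proof of \eqref{claim}.

By Lemma~\ref{step}, the first three derivatives of $s^{-1}\log\cR$ near $\bar\br$ are
$O_P(1)$ with respect to $\|\cdot\|_s$. So \eqref{claim} gives
$\Lambda-\Lambda^*=o_P(1)$. In particular the deterministic number $\Lambda^*$ is
bounded, and the convergence holds in $L^1$.

To compute $\Lambda^*$, let $\bU_k=\operatorname{diag}(\ba_k,\bb_k)$. By
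Lemma~\ref{iso}, up to factors that do not depend on $x$, the determinant in \eqref{R}
at $\bar\br^*+x\br^{k*}$ equals
\[
\det(\bI+x\bK\bU_k^\top\bG^*\bU_k)
=\frac{\det\big(\bK\circ(\bSig+\frac xn\mathbf m_k\mathbf m_k^\top)\big)}
{\det(\bK\circ\bSig)} .
\]
The denominator in \eqref{R} is the same determinant at $t=0$. Since
$K_{12}^2/(K_{11}K_{22})=u$, the function $\log\cR(\bar\br^*+x\br^{k*})$ is a constant
plus $\sum_i\log(1-u\tau_i)$, computed from
$\bSig+\frac xn\mathbf m_k\mathbf m_k^\top$. Its Taylor coefficients are $\psi_{k,1}/n$
and $\psi_{k,2}/(2n^2)$. Hence $\Lambda^*=i\mu^\kappa/s-\sigma^\kappa/(2s^2)$, where
$\mu^\kappa$ and $\sigma^\kappa$ are the cumulant terms of $\mu_n(f)$ and
$\sigma_n(f,f)$.

Finally $F-F_0=o_P(1)$, so \eqref{swap} becomes
$\varphi_j=\varphi_{j-1}(1+\Lambda^*/n)+o(1/n)$. Thus
$\varphi_n=\varphi_0e^{\Lambda^*}+o(1)$, and the normal case completes the proof.
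\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $P_j(\lambda)$ be the $j$th Chebyshev polynomial evaluated at $2\lambda-1$. Then
\[
f_t(\lambda)=-\sum_{j\ge1}\frac{2\zeta^j}j\,\big(P_j(\lambda)-P_j(0)\big).
\]
Proposition~\ref{cent} and Cauchy's formula on $|\zeta|=1-1/(j+1)$ give
$\E|T(P_j)-\nu_n(P_j)|\le Cs_nj^K$, with $K$ an absolute integer. Put $k=K+2$. The
Chebyshev coefficients of $f\in C^k[0,1]$ are $O(j^{-k}\|f\|_{C^k})$. Hence
\begin{equation}\label{L1}
\E|T(f)-\nu_n(f)|\le Cs_n\|f\|_{C^k}.
\end{equation}

Fix $n$ and $f\in\mathcal V$, and apply Proposition~\ref{clt} to all multiples of $f$ in
the $r$-fold models, with $r\to\infty$. These models have the same $s_n$, $\mu_n$ and
$\sigma_n$. So $\sigma_n(f,f)\ge0$, and the centered statistics converge in law to
$\mathcal N(\mu_n(f),\sigma_n(f,f))$. They satisfy \eqref{L1} uniformly in $r$. Fatou's
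lemma gives
\begin{equation}\label{forms}
|\mu_n(f)|+\sigma_n(f,f)^{1/2}\le Cs_n\|f\|_{C^k}.
\end{equation}
The closure of $\mathcal V$ in $C^k[0,1]$ contains all derivatives of $f_t$ in $t$ at
$t=0$, and hence all polynomials. So $\mathcal V$ is dense in $C^k[0,1]$, and likewise
in $C^{k+1}[0,1]$. The forms therefore extend uniquely, and \eqref{forms} remains valid.
Equation \eqref{center} determines all moments of $\nu_n$. This proves (i) and (ii) with
$k_0=k+1$.

The unit ball of $C^{k_0}$ is precompact in $C^k$. For each $\eta>0$ it is thus covered
by finitely many $C^k$-balls of radius $\eta$ with centers in $\mathcal V$. At these
centers the distance in (iii) tends to zero, by Proposition~\ref{clt}. By \eqref{L1} and
\eqref{forms}, it varies by at most $C\eta$ within each ball. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Setting $t=0$ in \eqref{center} gives $p-\nu_n(\mathrm{id})=b(p-\theta)/(n-\theta)$. We
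have $\varpi'(0)=\chi_1$, so $\cB_n(u)=u\chi_1/(n-\theta)+O(u^2)$. Since
$u=t\,ab/(n-\theta)^2+O(t^2)$, this gives $\mu_n(\mathrm{id})$.

For the variance, expand $g(u)=(1-u)/h_\circ=g_0+g_1u+g_2u^2+\cdots$, where
\[
g_0=\frac1{n-\theta},\qquad g_1=-g_0-\chi_1g_0^2,\qquad g_2=\chi_2g_0^2+\chi_1^2g_0^3 .
\]
Then $1/t_n(u)=(u+ag)(u+bg)/u$. The coefficient of $u$ in this expansion is
$k_1=(1+ag_1)(1+bg_1)+2abg_0g_2$. The coefficient of $t_1t_2$ in $\cC_n$ is
$2k_1/t_n'(0)=2abg_0^2k_1$, which is the stated variance.

For the power it suffices to consider sequences of covariance matrices along which
$x_n=n\theta/\sqrt{pq}$ is bounded or tends to infinity. In the first case
$\theta=O(1)$ and $\theta=o(p)$. Then $s_n^2\sim pq/n^2$, $\mu_n(\mathrm{id})=o(s_n)$
and $\sigma_n(\mathrm{id},\mathrm{id})\sim2abpq/n^4$, while
$\nu_n(\mathrm{id})-pq/n=(1+o(1))ab\theta/n^2$. The claim follows from
Theorem~\ref{main}(iii). In the second case $\theta/s_n\to\infty$ and
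$\nu_n(\mathrm{id})-pq/n\ge\eps^2\theta$. Both probabilities then tend to one, by
Theorem~\ref{main}(ii).
\end{proof}

\end{document}
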